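\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\pcom}{{}^{\wedge}_{p}}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1: }}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
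\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\title[Classifying extensions of $p$-local finite groups]{A classification of extensions of $p$-local finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a fibration, whose fiber is the classifying space of a $p$-local finite group and whose base is any connected space, to define an extension of $p$-local finite groups. We then show that every normal subsystem of a saturated fusion system comes from exactly one fibration of a certain reduced type. This leads to a classification of all extensions of saturated fusion systems in terms of the cohomology of finite groups. We also identify the centralizer of a normal subsystem with a mapping space, and prove that classifying spaces of $p$-local finite groups are closed under retracts.
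\end{abstract}

\maketitle

A saturated fusion system $\calf$ over a finite $p$-group $S$ has, up to isomorphism, exactly one centric linking system $\call$. The triple $(S,\calf,\call)$ is a $p$-local finite group, and the space $B\calf=|\call|\pcom$ generalizes the $p$-completed classifying space of a finite group. In this paper, a \emph{classifying space} always means a space with the homotopy type of some $B\calf$. The facts we need about these spaces are collected in Section 1.

For discrete groups, an extension is the same thing as a fibration of Eilenberg--Mac\,Lane spaces. The corresponding theory for $p$-local finite groups was begun by Broto, Castellana, Grodal, Levi, and Oliver \cite{BCGLO}, who treated three kinds of extensions and left open the problem of a general theory. Consider a fibration
\[ F \xrightarrow{\ i\ } Y \xrightarrow{\ q\ } X \tag{$*$} \]
whose fiber is a classifying space. They proved that $Y\pcom$ is a classifying space if $X=B\pi$ for a finite group $\pi$ of $p$-power order or of order prime to $p$ \cite[Theorem D]{BCGLO}, and also if the fibration is principal and $X$ is the nerve of a linking system \cite[Theorem E]{BCGLO}. Broto, Levi, and Oliver \cite{BLO4}, building on \cite{O1}, later allowed $\pi$ to be any finite group. Gonz\'alez \cite[Corollary F]{Go}, in a result which he attributes in part to Levi, allowed $X$ to be any classifying space. For extensions of uncompleted transporter systems and localities, sufficient conditions were found by Oliver and Ventura \cite{OV} when the kernel is a $p$-group, and by Gonz\'alez \cite[Theorems C and D]{Go} for more general kernels.

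Two questions remain: which fibrations define extensions, and which extensions come from fibrations? For the second, $p$-complete bases do not suffice. When $p=3$, the fusion system of $C_3$ is normal in that of $\Sigma_3$ with trivial quotient, but the two classifying spaces are different. We answer both questions here.

The group $\Out(F)$ of homotopy classes of self equivalences of $F$ is finite. So the kernel of the monodromy $\pi_1(X)\to\Out(F)$ of $(*)$ defines a finite covering $X_0\to X$, which we call the \emph{monodromy cover}. A map between classifying spaces is \emph{monic} if it is injective on Sylow subgroups (Definition \ref{d:Sylow}).

\begin{Th}\label{ThA}
Let $F\to Y\to X$ be a fibration over any connected space, where $F\simeq B\cale$ for a saturated fusion system $\cale$. Then the following are equivalent.
\begin{enumerate}
\item $(X_0)\pcom$ is a classifying space.
\item $Y\pcom$ is a classifying space, and the map $F\to Y\pcom$ is monic.
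\end{enumerate}
When they hold, $Y\pcom\simeq B\calf$ for a saturated fusion system $\calf$ which contains $\cale$ as a normal subsystem, and $X\pcom\simeq B(\calf/\cale)$.
\end{Th}

Condition (a) is automatic when $X$ is a classifying space, when $X=B\pi$ for a finite group $\pi$, and when $X$ is the nerve of a linking system and the monodromy is trivial. So Theorem \ref{ThA} contains the results just quoted for these bases. If $X$ is the nerve of a linking system, then the word ``monic'' can be dropped from (b) (Corollary \ref{c:nerve}), but the two conditions can fail (Example \ref{ex:GL3}). For general $X$ it cannot be dropped, as the path fibration over $K(\Z/p,2)$ shows.

In the situation of Theorem \ref{ThA}, we say that the fibration \emph{realizes} the normal pair $\cale\nsg\calf$. We call it \emph{reduced} if $X_0$ is itself a classifying space.

\begin{Th}\label{ThB}
Every normal pair $\cale\nsg\calf$ of saturated fusion systems is realized by a reduced fibration, which is unique up to equivalence. Thus isomorphism classes of normal pairs correspond bijectively to equivalence classes of reduced fibrations. The component of $\Map(B\cale,B\calf)$ which contains the resulting map $B\cale\to B\calf$ is homotopy equivalent to $BC_\calf(\cale)$.
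\end{Th}

This makes an algebraic classification possible. The space $B\Aut(B\cale)$ has only two nonzero homotopy groups, $\Out(B\cale)$ and $Z(\cale)$. These groups, and the $k$-invariant $k_\cale\in H^3(\Out(B\cale);Z(\cale))$, can be computed from the automorphisms of the linking system \cite[\S8]{BLO2}. For saturated fusion systems $\cale$ and $\calc$, a \emph{compatible triple} consists of a subgroup $\Gamma\le\Out(B\cale)$, a homomorphism $\theta\colon\Gamma\to\Out(B\calc)$, and a $\Gamma$-equivariant monomorphism $\zeta\colon Z(\cale)\to Z(\calc)$, such that
\[ \zeta_*(k_\cale|_\Gamma)=\theta^*(k_\calc)\quad\text{in } H^3(\Gamma;Z(\calc)). \]

\begin{Th}\label{ThC}
Fix saturated fusion systems $\cale$ and $\calc$. The isomorphism classes of normal pairs $\cale'\nsg\calf$ with $\cale'\cong\cale$ and $C_\calf(\cale')\cong\calc$ correspond bijectively to the orbits of $\Out(B\cale)\times\Out(B\calc)$ on a finite set
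\[ \mathfrak{X}=\coprod_{(\Gamma,\theta,\zeta)}\mathfrak{X}(\Gamma,\theta,\zeta). \]
The union is taken over all compatible triples, and $H^2(\Gamma;Z(\calc))$ acts freely and transitively on $\mathfrak{X}(\Gamma,\theta,\zeta)$.
\end{Th}

The set $\mathfrak{X}$ is described in Theorem \ref{t:classify}. The proof that (b) implies (a) in Theorem \ref{ThA} uses the following result, which may be useful elsewhere.

\begin{Th}\label{ThD}
Every homotopy retract of a classifying space is a classifying space.
\end{Th}

Theorem \ref{ThD} is proved in Section 2, and some lemmas on mapping spaces in Section 3. Theorem \ref{ThA} is proved as Proposition \ref{p:reduce} and Theorem \ref{t:necessary}. Theorems \ref{ThB} and \ref{ThC} are proved in Section 5.

The proof that (a) implies (b) uses the extension theorems of \cite{BCGLO} and \cite{BLO4}, and its first step is essentially the argument of \cite[Corollary F]{Go}. The existence statement in Theorem \ref{ThB} depends on the work of Chermak and Henke \cite{CH,He3} on normal subsystems and localities. The description of the base as a space of homotopy orbits of a mapping space, in Theorem \ref{t:unique}, is modeled on the way Dwyer and Wilkerson construct centralizers and Weyl groups of $p$-compact groups \cite{DW}. All Sylow subgroups here are finite: we make no claims about $p$-local compact groups.

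\section{Background on $p$-local finite groups}

We follow \cite{AKO} for the theory of fusion and linking systems. A saturated subsystem $\cale\subseteq\calf$ over $T\le S$ is \emph{normal} if $T$ is strongly closed in $\calf$ and three conditions hold:
\begin{itemize}
\item (invariance) each element of $\Aut_\calf(T)$ preserves $\cale$;
\item (Frattini) each $\calf$-morphism between subgroups of $T$ is the composite of a restriction of an element of $\Aut_\calf(T)$ with a morphism in $\cale$;
\item (extension) each $\alpha\in\Aut_\cale(T)$ extends to some $\bar\alpha\in\Aut_\calf(TC_S(T))$ such that $[\bar\alpha,C_S(T)]\le Z(T)$.
\end{itemize}
We write $\calf/\cale$ for $\calf/T$. Aschbacher's centralizer $C_\calf(\cale)$ is a normal subsystem over a subgroup $C_S(\cale)$; see \cite{As,He2}.

Cohomology has coefficients in $\F_p$ unless others are given. We use freely the Bousfield--Kan $p$-completion and its fiberwise version \cite{BK}. If $Y\pcom$ is a classifying space, then it is $p$-complete, and so $Y\to Y\pcom$ is a mod $p$ homology equivalence \cite[I.5.2]{BK}. Fibrations with fiber $F$ are classified by maps to $B\Aut(F)$, where $\Aut(F)$ is the monoid of self equivalences. We treat this monoid as a topological group. The component of the constant maps in a mapping space is denoted $\Map(-,-)_0$.

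Call a space \emph{$p$-small} if it has finitely many components and all of its homotopy groups are finite $p$-groups. Call it \emph{$p$-finite} if, in addition, only finitely many of these groups are nonzero. A $p$-small space is $p$-complete and has finite cohomology in each degree. The class of $p$-small spaces is closed under retracts, homotopy fibers, and total spaces of fibrations. Assume $B$ has finite cohomology in each degree. Then $\Map(B,A)$ is $p$-finite for each $p$-finite $A$, by induction on a principal refinement of the Postnikov tower. Hence for each tower $\{A_n\}$ of $p$-finite spaces,
\begin{equation}\label{e:tower}
[B,\holim A_n]\cong\lim\,[B,A_n].
\end{equation}

\begin{Defi}\label{d:Sylow}
Let $S$ be a finite $p$-group. A map $f\colon BS\to Y$ is \emph{monic} if $f|_{BP}$ is essential for each $1\ne P\le S$. It is \emph{Sylow} if it is monic and every map $BQ\to Y$, for $Q$ a finite $p$-group, is homotopic to $f\circ B\rho$ for some $\rho\in\Hom(Q,S)$. The \emph{fusion system} of a Sylow map $f$ consists of the homomorphisms $\varphi\colon P\to S$, for $P\le S$, such that $f\circ B\varphi\simeq f|_{BP}$. A map from a classifying space is \emph{monic} if its composite with a Sylow map is monic.
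\end{Defi}

Any two Sylow maps into $Y$ differ, up to homotopy, by an isomorphism of groups, and this isomorphism identifies their fusion systems.

A finite category has \emph{bounded limits at $p$} if the higher limits of all functors from it to $\Z_{(p)}$-modules vanish above some fixed degree. We write $\orb^c(\calf)$ for the centric orbit category of $\calf$.

\begin{Thm}\label{t:basic}
Let $\calf$ be a saturated fusion system over $S$.
\begin{enumerate}
\item There is a centric linking system $\call$ associated to $\calf$, unique up to isomorphism. Also, $\lim^2$ of the functor $P\mapsto Z(P)$ on $\orb^c(\calf)$ vanishes.
\item The space $B\calf$ is $p$-small, and the natural map $\iota\colon BS\to B\calf$ is onto on fundamental groups. There is an equivalence $|\call|\simeq\hocolim_{\orb^c(\calf)}\widetilde BP$, where $\widetilde BP\simeq BP$. The category $\orb^c(\calf)$ has bounded limits at $p$, and its nerve is mod $p$ acyclic.
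\item The map $\iota^*$ identifies $H^*(B\calf)$ with the ring of $\calf$-stable elements in $H^*(BS)$, over which $H^*(BS)$ is a finitely generated module.
\item The map $\iota$ is Sylow. For $\rho,\rho'\in\Hom(Q,S)$, we have $\iota B\rho\simeq\iota B\rho'$ if and only if $\rho'=\varphi\rho$ for a morphism $\varphi$ in $\calf$. If $\rho(Q)$ is fully centralized, then
\[ \Map(BQ,B\calf)_{\iota B\rho}\simeq BC_\calf(\rho(Q)), \]
with Sylow map adjoint to the map induced by $(x,y)\mapsto x\rho(y)$. In particular, this space is $BZ(\rho(Q))$ if $\rho(Q)$ is centric, and $B\calf\to\Map(BQ,B\calf)_0$ is an equivalence.
\item The group $\Out(B\calf)=\pi_0\Aut(B\calf)$ is finite, and the stabilizer in it of $[\iota]$ is a $p$-group. The identity component of $\Aut(B\calf)$ is equivalent to $BZ(\calf)$, in such a way that evaluation at a point corresponds to $\iota|_{BZ(\calf)}$.
\item For any other saturated fusion system $\calf'$, $B(\calf\times\calf')\simeq B\calf\times B\calf'$.
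\end{enumerate}
\end{Thm}

\begin{proof}
For (a), see \cite{Ch1}, \cite[Theorem 3.4]{O2}, and \cite{GL}. For (b), see \cite[1.12, 2.2, 3.4]{BLO2}, \cite[\S7]{CL}, and the proof of \cite[Corollary 6.14]{BCGLO}. Points (c) and (d) are in \cite[5.2, 5.8]{BLO2} and \cite[4.5, 6.3]{BLO2}. For (e), see the proofs of \cite[Theorem 8.1]{BLO2} and \cite[Theorem 5.8]{BCGLO}. For (f), see \cite[\S2]{CL}.
\end{proof}

These are the known extension theorems which we use.

\begin{Thm}\label{t:known}
Let $\calf$ be a saturated fusion system over $S$.
\begin{enumerate}
\item Each connected covering space of $B\calf$ is a classifying space. If $R\le S$ is the preimage of its fundamental group, then $\iota|_{BR}$ lifts to a Sylow map into it.
\item If $B\calf\to Y\to BP$ is a fibration and $P$ is a finite $p$-group, then $Y$ is a classifying space.
\item For each $A\le Z(\calf)$, there is a principal fibration $BA\to B\calf\to B(\calf/A)$ compatible with $BA\to BS\to B(S/A)$. Conversely, if $A$ is a finite abelian $p$-group, then the total space of each principal $BA$-fibration over $B\calf$ is a classifying space, and the inclusion of the fiber is monic.
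\item If $B\calf$ is a finite regular covering of $Y$, then $Y\pcom$ is a classifying space.
\end{enumerate}
\end{Thm}

\begin{proof}
Points (a)--(c) are \cite[Theorems 4.4, 4.7, 6.8, 6.13]{BCGLO}. Point (d) is \cite[Theorem A]{BLO4}. The Sylow subgroup constructed there is an extension of $S$ by a finite $p$-group, and hence is finite.
\end{proof}

\begin{Prop}[{\cite[Proposition 4.2]{BLO2}}]\label{p:hocolim}
Let $\Phi$ be a functor to spaces from a finite category with bounded limits at $p$. Assume that $\Map(BQ,\Phi(c))$ is $p$-small for each object $c$ and each finite $p$-group $Q$. Then for each such $Q$, the natural map
\[ \bigl(\hocolim\Map(BQ,\Phi)\bigr)\pcom\longrightarrow\Map\bigl(BQ,(\hocolim\Phi)\pcom\bigr) \]
is a homotopy equivalence.
\end{Prop}

\section{Retracts and central quotients}

This section gives three ways of recognizing a classifying space. The first is Theorem \ref{ThD}.

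\begin{Thm}\label{t:retract}
If $s\colon X\to B\calf$ and $r\colon B\calf\to X$ satisfy $rs\simeq\mathrm{Id}$, then $X$ is a classifying space.
\end{Thm}

\begin{proof}
Note that $X$ is $p$-small. Set $e=sr$, and choose an endomorphism $\epsilon$ of $S$ such that $e\iota\simeq\iota B\epsilon$. Since $e^2\simeq e$, we can replace $\epsilon$ by any positive power, and so we can assume that $\epsilon^2=\epsilon$. Set $R=\epsilon(S)$ and $f=r\iota|_{BR}$. Thus $r\iota\simeq fB\epsilon$ and $sf\simeq\iota|_{BR}$. Let $\calr$ be the full subcategory of $\calf$ on the subgroups of $R$. We will show that $X\simeq B\calr$.

\step1 For $\varphi\in\Hom_\calf(P,S)$, we have $\iota B(\epsilon\varphi)\simeq e\iota|_{BP}\simeq\iota B(\epsilon|_P)$. So by Theorem \ref{t:basic}(d),
\begin{equation}\label{e:bar}
\epsilon\varphi=\bar\varphi\,\epsilon|_P\quad\text{for a unique }\bar\varphi\in\Hom_\calr(\epsilon(P),R).
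\end{equation}
Also, $\bar\varphi=\varphi$ when $\varphi$ lies in $\calr$. Hence $\Ker(\epsilon)$ is strongly closed, and $\epsilon$ identifies $\calf/\Ker(\epsilon)$ with $\calr$. In particular, $\calr$ is saturated \cite[\S II.5]{AKO}.

The map $(r\iota)^*$ identifies $H^*(X)$ with the ring of $\calf$-stable elements which are fixed by $\epsilon^*$, that is, which have the form $\epsilon^*x$ for $x\in H^*(BR)$. By \eqref{e:bar}, $\epsilon^*x$ is $\calf$-stable exactly when $x$ is $\calr$-stable. So $f^*$ sends $H^*(X)$ isomorphically onto the $\calr$-stable elements.

\step2 Fix an $\calr$-centric subgroup $P$, and let $M$ be the component of $f|_{BP}$ in $\Map(BP,X)$. We claim that the natural map $\omega\colon BZ(P)\to M$ is an equivalence. Since $M$ is a retract of $M'=\Map(BP,B\calf)_{\iota|BP}$, it is $p$-small, and it suffices to show that $\omega^*$ is bijective.

Choose an isomorphism $\varphi\colon P\to P'$ in $\calf$ with $P'$ fully centralized. By Theorem \ref{t:basic}(d), $M'\simeq BC_\calf(P')$, with Sylow map $\eta\colon BC_S(P')\to M'$ induced by $(x,y)\mapsto x\varphi(y)$. The subgroup $\epsilon(P')=\bar\varphi(P)$ is $\calr$-centric, so $\epsilon(C_S(P'))\le Z(\bar\varphi(P))$. Set
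\[ \sigma=\bar\varphi^{-1}\epsilon\colon C_S(P')\longrightarrow Z(P). \]
Then $\sigma\varphi$ is the identity on $Z(P)$. Since $\epsilon(x\varphi(y))=\bar\varphi(\sigma(x)y)$, we have $r\eta\simeq\omega B\sigma$. The map $(r\eta)^*$ is injective, and hence so is $\omega^*$.

Now let $\psi\colon Q\to C_S(P')$ be a morphism in $C_\calf(P')$, and extend it to $QP'$ by the identity on $P'$. Then $\bar\psi$ is the identity on $\epsilon(QP')=\epsilon(P')$, and so $\sigma\psi=\sigma|_Q$. Therefore, for each $z\in H^*(BZ(P))$, the class $\sigma^*z$ is $C_\calf(P')$-stable, and $\sigma^*z=\eta^*w$ for some $w\in H^*(M')$. Since $s\omega\simeq\eta\circ B\varphi|_{BZ(P)}$, we get $\omega^*s^*w=\varphi^*\sigma^*z=z$. So $\omega^*$ is onto.

\step3 The restrictions of $f$ define maps $\widetilde BP\to X$, for $P$ in $\orb^c(\calr)$, which are compatible up to homotopy. By \cite{Wo}, the obstructions to extending them over the homotopy colimit lie in the groups $\lim^{n+1}\pi_n(\Map(BP,X)_{f|BP})$ for $n\ge1$. These vanish by Step 2 and Theorem \ref{t:basic}(a). So $f$ extends to a map $B\calr\to X$, which is an equivalence by Step 1.
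\end{proof}

\begin{Cor}\label{c:dominate}
Let $u\colon U\to B\calf$ be a map from a connected space. Assume that every map from $U$ to a $p$-finite space factors through $u$ up to homotopy. Then $U\pcom$ is a classifying space.
\end{Cor}

\begin{proof}
The hypothesis implies that $u^*$ is onto, so $H^*(U)$ is finite in each degree. It also implies that each finite $p$-group quotient of $\pi_1(U)$ is a quotient of $\pi_1(B\calf)$. So there is a largest such quotient, its kernel is $p$-perfect, and hence $U$ is $p$-good \cite[VII.3.2 and II.5.2]{BK}.

Write $U\pcom\simeq\holim A_n$, where $A_n$ is the $n$-th Postnikov section of the $n$-th stage of the Bousfield--Kan tower. Each $A_n$ is $p$-finite. For each $n$, the set of classes in $[B\calf,A_n]$ which extend the natural map $U\to A_n$ is finite and nonempty. So the inverse limit of these sets is nonempty, and by \eqref{e:tower}, there is $r\colon B\calf\to U\pcom$ such that $ru$ is homotopic to the completion map. Since $U$ is $p$-good, $r\circ u\pcom\simeq\mathrm{Id}$. Now apply Theorem \ref{t:retract}.
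\end{proof}

\begin{Lem}\label{l:central}
Let $A$ be a finite abelian $p$-group, and let $BA\to U\to X$ be a principal fibration. Assume that $U\pcom\simeq B\calf$ and that $BA\to U\pcom$ is monic. Then $A$ is identified with a subgroup of $Z(\calf)$, and $U\pcom\to X\pcom$ is equivalent to the map $B\calf\to B(\calf/A)$ of Theorem \ref{t:known}(c).
\end{Lem}

\begin{proof}
Complete the fibration $U\to X\to K(A,2)$ fiberwise. This gives a fibration $B\calf\to X'\to K(A,2)$ and a mod $p$ equivalence $X\to X'$. By Theorem \ref{t:basic}(e), fibrations over $K(A,2)$ with fiber $B\calf$ are classified by homomorphisms $\zeta\colon A\to Z(\calf)$, and the connecting map $BA\to B\calf$ is $\iota B\zeta$. By Theorem \ref{t:basic}(d), the connecting map determines $\zeta$. In our case $\zeta$ is injective, and the fibration $B\calf\to B(\calf/\zeta(A))\to K(A,2)$ of Theorem \ref{t:known}(c) has the same connecting map. So the two fibrations are equivalent.
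\end{proof}

\section{Mapping spaces and virtual classifying spaces}

The following class of spaces contains all classifying spaces, and also $B\pi$ for each finite group $\pi$.

\begin{Defi}
A connected space is \emph{virtual} if its fundamental group is finite and its universal cover is a classifying space.
\end{Defi}

By Theorem \ref{t:known}(a), a connected space is virtual if any one of its finite coverings is a classifying space. By Theorem \ref{t:known}(d), the $p$-completion of a virtual space is a classifying space.

\begin{Lem}\label{l:complete}
Assume either that $Y$ is virtual, or that $Y$ fibers over a connected space $K$ with fiber a classifying space, where $\pi_1(K)$ is finite and the universal cover of $K$ is $p$-finite. Then for each finite $p$-group $Q$, the map
\[ \Map(BQ,Y)\longrightarrow\Map(BQ,Y\pcom) \]
is a bijection on components, and is an equivalence on each component which is $p$-small.
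\end{Lem}

\begin{proof}
Let $Y_1\to Y$ be the universal cover in the first case, and the pullback of the universal cover $\widetilde K$ in the second. Let $\pi$ be the covering group. We claim that $\Map(BQ,Y_1/P)$ is $p$-small for each $p$-subgroup $P\le\pi$. In the first case, $Y_1/P$ is a classifying space by Theorem \ref{t:known}(b), and Theorem \ref{t:basic}(b,d) applies. In the second, $\Map(BQ,Y_1/P)$ fibers over the $p$-finite space $\Map(BQ,\widetilde K/P)$. Each fiber is the space of sections of a fibration $Y'\to BQ$, where $Y'$ is a classifying space by Theorem \ref{t:known}(b). It is thus a fiber of the map $\Map(BQ,Y')\to\Map(BQ,BQ)$ between $p$-small spaces. This proves the claim.

Let $\orb$ be the category of orbits $\pi/P$, for all $p$-subgroups $P\le\pi$. It has bounded limits at $p$ (see \cite[\S5]{JMO} and \cite{Gr}). The homotopy fiber of
\[ \hocolim_{\pi/P\in\orb}\Map(BQ,Y_1/P)\longrightarrow\Map(BQ,Y) \]
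over a map $f$ is $\hocolim_\orb(\pi/P)^H$, where $H\le\pi$ is the image of $Q$ under $f$. This is the nerve of the category of objects of $\orb$ under $\pi/H$, and is contractible. So the displayed map is an equivalence, also when $Q=1$. By Proposition \ref{p:hocolim}, $\Map(BQ,Y)\pcom\simeq\Map(BQ,Y\pcom)$, and the lemma follows.
\end{proof}

In particular, if $Y$ is virtual, then Sylow maps into $Y\pcom$ lift to Sylow maps into $Y$ with the same fusion system.

For a fibration $F\to Y\xrightarrow{q}X$, let $\Map_X(B,Y)$ be the space of maps from $B$ to $Y$ with image in a single fiber. It fibers over $X$ with fiber $\Map(B,F)$.

\begin{Lem}\label{l:null}
Let $X$ be virtual, and let $B$ be a classifying space with Sylow map $j\colon BT\to B$. Then the inclusion of the constant maps $X\to\Map(B,X)$ is an equivalence onto the space of all $f$ such that $fj$ is null homotopic. Hence for each fibration $q\colon Y\to X$, the inclusion $\Map_X(B,Y)\to\Map(B,Y)$ is an equivalence onto the space of all $f$ such that $qfj$ is null homotopic.
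\end{Lem}

\begin{proof}
If $fj$ is null homotopic, then $f$ lifts to the universal cover of $X$, since $T$ surjects onto $\pi_1(B)$. So we can assume that $X$ is a classifying space. Write $B=B\cale$. By Theorem \ref{t:basic}(b,d), the space of these maps is
\[ \holim_{\orb^c(\cale)}\Map(\widetilde BP,X)_0\simeq\Map(|\orb^c(\cale)|,X)\simeq X. \]
The last statement follows since $\Map_X(B,Y)$ is the pullback of $\Map(B,Y)$ along $X\to\Map(B,X)$.
\end{proof}

\begin{Lem}\label{l:stab}
Let $j\colon BT\to B\cale$ be a Sylow map with fusion system $\cale$, and let $P\le T$ be $\cale$-centric. Then the stabilizer of $[j|_{BP}]$ in $\Out(B\cale)$ is a $p$-group.
\end{Lem}

\begin{proof}
We use downward induction on $|P|$. The case $P=T$ is Theorem \ref{t:basic}(e), so assume that $P<T$, and set $N=N_T(P)>P$. Let $g$ be an element of the stabilizer of order prime to $p$. Write $gj\simeq jB\alpha$ for $\alpha\in\Aut(T)$. Then $\alpha|_P$ lies in $\cale$, and by the extension axiom it extends to $\psi\in\Hom_\cale(N,T)$. Here $\psi(N)=N_T(\alpha(P))=\alpha(N)$, by comparing orders. The automorphism $\beta=\psi^{-1}\alpha|_N$ of $N$ is the identity on $P$, and hence also on $N/P$ since $C_N(P)\le P$. So $\beta$ has $p$-power order. Since $g\circ j|_{BN}\simeq j|_{BN}\circ B\beta$, some $p$-power of $g$ fixes $[j|_{BN}]$. Hence $g$ fixes it, and $g=1$ by induction.
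\end{proof}

\section{Fibrations over an arbitrary base}

For the rest of the paper, we use the following notation for a fibration $(*)$ over a connected space $X$. The fiber is $F\simeq B\cale$, with Sylow map $j\colon BT\to F$ whose fusion system is $\cale$, and $Z=Z(\cale)$. We set $G=\Aut(F)$, and let $G_1\simeq BZ$ be its identity component. The image of the monodromy is $\Gamma\le\Out(F)$, and $G_\Gamma\le G$ is its preimage. The pullback of $Y$ to $X_0$ is $Y_0$, and $\lambda\colon Y\to Y\pcom$ is the completion map.

\begin{Defi}
The fibration \emph{realizes} a normal pair $\cale\nsg\calf$ over $T\le S$ if $Y\pcom$ is a classifying space, and there are Sylow maps $j\colon BT\to F$ and $\iota\colon BS\to Y\pcom$, with fusion systems $\cale$ and $\calf$, such that $\lambda ij\simeq\iota|_{BT}$.
\end{Defi}

A fibration realizes at most one normal pair up to isomorphism. Indeed, given two such pairs, we can assume that $\iota$ is the same for both. The two subsystems are then conjugate by a morphism in $\calf$, and hence equal by normality.

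\subsection{Constructing extensions}

We begin with the case of a virtual base.

\begin{Prop}\label{p:virtual}
If $X$ is virtual, then so is $Y$. The fibration realizes a normal pair $\cale\nsg\calf$, and $X\pcom\simeq B(\calf/\cale)$.
\end{Prop}

\begin{proof}
\step1 Over the universal cover $\widetilde X$, the structure group reduces to $G_1$. Let $E\to\widetilde X$ be the corresponding principal $G_1$-fibration, and let $\widetilde Y$ be the pullback of $Y$ to $\widetilde X$. By Theorems \ref{t:known}(c) and \ref{t:basic}(f), $E$ and $F\times E$ are classifying spaces, and the principal fibration
\[ G_1\longrightarrow F\times E\longrightarrow\widetilde Y \]
has monic fiber inclusion. Since $\widetilde Y$ is $p$-small, it is a classifying space by Lemma \ref{l:central}. Thus $Y$ is virtual.

\step2 By Lemma \ref{l:null} and the exact homotopy sequence of $\Map_X(BQ,Y)\to X$, the following holds for each finite $p$-group $Q$ and all $f,f'\colon BQ\to F$:
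\begin{equation}\label{e:orbit}
if\simeq if'\quad\Longleftrightarrow\quad f'\simeq gf\ \text{ for some }g\in\Gamma.
\end{equation}
In particular, $i$ is monic.

Let $\bar\iota\colon B\bar S\to X$ be a Sylow map, with fusion system $\bar\calf$, and let $Y_{\bar S}\to B\bar S$ be the pullback of $q$. By Theorem \ref{t:known}(a,b), $Y_{\bar S}$ has a Sylow map $BS\to Y_{\bar S}$, the induced homomorphism $\tau\colon S\to\bar S$ is onto, and we can identify $\Ker(\tau)$ with $T$. Let $\iota\colon BS\to Y$ be the composite. Then $q\iota\simeq\bar\iota B\tau$ and $\iota|_{BT}\simeq ij$. Since $\bar\iota$ and $ij$ are monic, so is $\iota$. Each map $BQ\to Y$ lifts to $Y_{\bar S}$ since $\bar\iota$ is Sylow, and hence factors through $BS$. So $\iota$ is Sylow. Its fusion system $\calf$ is that of $Y\pcom$; it is saturated and contains $\cale$.

\step3 If $\varphi\in\Hom_\calf(P,S)$, then $\bar\iota B(\tau\varphi)\simeq\bar\iota B(\tau|_P)$, so $\varphi$ covers a morphism in $\bar\calf$. Thus $T$ is strongly closed and $\calf/T\subseteq\bar\calf$. Conversely, fix $\bar\varphi\in\Hom_{\bar\calf}(\bar P,\bar S)$, and set $P=\tau^{-1}(\bar P)$. Since $q\iota|_{BP}\simeq\bar\iota B(\bar\varphi\tau|_P)$, the map $\iota|_{BP}$ lifts to a map $BP\to Y_{\bar S}$ over $B(\bar\varphi\tau|_P)$. This lift is induced by some $\varphi\in\Hom(P,S)$. Then $\varphi$ lies in $\calf$, and it covers $\bar\varphi$ up to conjugation in $\bar S$. Hence $\calf/T=\bar\calf$.

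\step4 It remains to prove normality. Fix $P\le T$ and $\varphi\in\Hom_\calf(P,T)$. By \eqref{e:orbit}, $jB\varphi\simeq gj|_{BP}$ for some $g\in\Gamma$. Write $gj\simeq jB\alpha$, where $\alpha\in\Aut(T)$ preserves $\cale$. By \eqref{e:orbit} again, $\alpha\in\Aut_\calf(T)$. Also, $\varphi=\psi\circ\alpha|_P$ for some morphism $\psi$ in $\cale$. This is the Frattini condition, and the case $P=T$ gives the invariance condition.

Finally, set $R=TC_S(T)$. The pullback of $Y_{\bar S}$ to $B\tau(R)$ is a classifying space whose fusion system $\calf_R$ is defined over $R$, and $\cale\subseteq\calf_R\subseteq\calf$. By the extension axiom, each $\alpha\in\Aut_\cale(T)$ extends to some $\bar\alpha\in\Aut_{\calf_R}(R)$. Since that pullback maps to $B\tau(R)$, the automorphism of $R/T$ induced by $\bar\alpha$ is inner. After composing with conjugation by an element of $C_S(T)$, we can assume that it is the identity. Then $[\bar\alpha,C_S(T)]\le T\cap C_S(T)=Z(T)$.
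\end{proof}

\begin{Prop}\label{p:reduce}
Assume that $(X_0)\pcom$ is a classifying space. Then $(*)$ is the pullback of a reduced fibration $F\to Y'\to X'$ along a map $X\to X'$, and $X\to X'$ and $Y\to Y'$ are mod $p$ equivalences. Hence $(*)$ realizes a normal pair $\cale\nsg\calf$, and $X\pcom\simeq B(\calf/\cale)$.
\end{Prop}

\begin{proof}
Let $X'$ be the fiberwise completion of $X\to B\Gamma$. The classifying map $X\to BG_\Gamma$ is a map over $B\Gamma$, and the fiber $K(Z,2)$ of $BG_\Gamma\to B\Gamma$ is $p$-complete. So the classifying map factors through $X'$. The resulting fibration $Y'\to X'$ has monodromy cover $X'_0=(X_0)\pcom$, and is thus reduced. The Serre spectral sequence shows first that $Y_0\to Y_0'$ is a mod $p$ equivalence, and then that $Y\to Y'$ and $X\to X'$ are. Since $X'$ is virtual, Proposition \ref{p:virtual} applies.
\end{proof}

We call $Y'\to X'$ the \emph{reduction} of $(*)$.

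\subsection{Recovering the base}

We now prove the other implication in Theorem \ref{ThA}. The idea is to compare the fiberwise mapping space $\Map_X(BT,Y)$ with $\Map(BT,Y\pcom)$. Nothing is known about $X$ in advance, so we first approximate it by spaces with finite homotopy groups.

\begin{Thm}\label{t:necessary}
If $Y\pcom$ is a classifying space and $\lambda i\colon F\to Y\pcom$ is monic, then $(X_0)\pcom$ is a classifying space.
\end{Thm}

\begin{proof}
Set $W=Y\pcom$ and $N=\Map(BT,F)$. Thus $N$ is a $p$-small $G$-space. For a connected space $K$ over $BG$, let $Y_K\to K$ and $N_K\to K$ be the associated fibrations with fibers $F$ and $N$, so that $N_K=\Map_K(BT,Y_K)$. Let $U_K$ be the component of $N_K$ which contains $j$. Set $U=U_X$, and let
\[ u\colon U\longrightarrow\Map(BT,W)_{\lambda ij} \]
be the natural map. Its target is a classifying space by Theorem \ref{t:basic}(d). In Steps 1--3, we show that each map $a\colon U\to A$ to a $p$-finite space factors through $u$.

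\step1 Extend $a$ to $N_X$ by making it constant on the other components. For each nontrivial $\phi\in\Hom(T,Z)$, the map $\lambda ij\circ B\phi\colon BT\to W$ is essential, since $\lambda ij$ is monic. By \eqref{e:tower}, these finitely many maps remain essential in some Postnikov section $A'$ of $W$. Let $b\colon Y\to A'$ be the natural map.

The pair $(a,b)$ is a section of the fibration over $X$ associated to the $p$-finite $G$-space
\[ D=\Map(N,A)\times\Map(F,A'). \]
It therefore lifts the classifying map to $D_{hG}$. Let $K$ be the component of $D_{hG}$ which contains the image of $X$, and let $\kappa\colon K\to BG$ be the projection. Then $\pi_1(K)$ is finite, the kernel of $\pi_1(K)\to\Out(F)$ is a $p$-group, and the universal cover of $K$ is $p$-finite. By construction, $a$ factors through a map $a_K\colon N_K\to A$, and $b$ factors through $Y_K$. The second property implies that
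\begin{equation}\label{e:essential}
BT\xrightarrow{B\phi}BZ\xrightarrow{\ j\ }F\longrightarrow Y_K\quad\text{is essential for each }\phi\ne1.
\end{equation}

\step2 Set $C=\Map(BT,K)_0$, and let $M\subseteq\Map(BT,Y_K)$ be its preimage. Write $c$ for inclusions of constant maps, and $\ev$ for evaluation at the base point. We claim that the inclusion $N_K\to M$ has a left homotopy inverse $r\colon M\to N_K$ with homotopy fiber $\Map_*(BT,K)_0$.

The map $c\colon BG\to\Map(BT,BG)_0$ is a section of $\ev$, and the fiber of $\ev$ has loop space
\[ \Map_*(BT,G)\simeq\Map_*(BT,BZ)\simeq\Hom(T,Z), \]
which is discrete. So this map $c$ is equivalent to a covering. The group $\pi_1(C)$ is generated by $c_*\pi_1(K)$ and by $\pi_1\Map_*(BT,K)_0=[BT,\Omega K]_*$. Take a pointed map $h\colon BT\to\Omega K$, and let $\phi\in\Hom(T,Z)$ be the class of $\Omega\kappa\circ h$. The composite $\Omega K\to G\to F$ of $\Omega\kappa$ with evaluation is the connecting map of $Y_K\to K$, and so it is null homotopic in $Y_K$. By Theorem \ref{t:basic}(e) and \eqref{e:essential}, $\phi=1$.

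Hence the map $C\to\Map(BT,BG)_0$ lifts through $c$ to $BG$. Upon composing with $\ev$, we see that the lift is homotopic to $\kappa\circ\ev$. The pullback of $\Map(BT,F_{hG})$ along $c$ is $N_{hG}$. So $M\to C$ is equivalent to the pullback of $N_K\to K$ along $\ev\colon C\to K$. This gives a map $r\colon M\to N_K$ over $\ev$ which is an equivalence on fibers. Its restriction to $N_K$ is a fiber homotopy equivalence, and after composing $r$ with an inverse, we can assume that this restriction is homotopic to the identity. The homotopy fiber of $r$ is that of $\ev$. This proves the claim.

\step3 The space $U_K$ fibers, with fiber $\Map(BT,F)_j\simeq BZ(T)$, over the covering of $K$ defined by the stabilizer of $[j]$ in $\pi_1(K)$. This stabilizer is a $p$-group by Step 1 and Theorem \ref{t:basic}(e). So $U_K$ is $p$-small. The space $\Map_*(BT,K)_0$ is $p$-finite, since it depends only on the universal cover of $K$. By Step 2, the component $M_j$ of $M$ which contains $U_K$ is therefore $p$-small. By Lemma \ref{l:complete}, $M_j$ is equivalent to a component of $\Map(BT,(Y_K)\pcom)$.

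The map $Y\to Y_K$ induces $W\to(Y_K)\pcom$. Hence the composite $U\to U_K\to M_j$ factors through $u$ up to homotopy. Upon composing with $a_K\circ r$, we see that $a$ factors through $u$.

\step4 By Corollary \ref{c:dominate}, $U\pcom$ is a classifying space. Set $U_0=U_{X_0}$. This is a regular covering of $U$, whose group is the stabilizer of $[j]$ in $\Gamma$, a $p$-group. By \cite[II.5.2]{BK}, $(U_0)\pcom$ is a covering of $U\pcom$, and hence is a classifying space.

The fibration $BZ(T)\to U_0\to X_0$ has connected structure group $G_1$. So $\pi_1(X_0)$ acts trivially on $Z(T)$, and the fibration is principal. The composite $BZ(T)\to(U_0)\pcom\to W$ induced by evaluation is the restriction of $\lambda ij$, and so $BZ(T)\to(U_0)\pcom$ is monic. By Lemma \ref{l:central}, $(X_0)\pcom$ is a classifying space.
\end{proof}

This completes the proof of Theorem \ref{ThA}. We now specialize to the case where the base is the nerve of a linking system.

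\begin{Cor}\label{c:nerve}
Let $F\to Y\to|\bar\call|$ be a fibration, where $F$ is a classifying space and $(\bar S,\bar\calf,\bar\call)$ is a $p$-local finite group. Then $Y\pcom$ is a classifying space if and only if $(X_0)\pcom$ is one. This is always the case when $\Gamma$ is $p$-solvable.
\end{Cor}

\begin{proof}
We check that $F\to Y\pcom$ is always monic. Let $Y_P$ be the pullback of $Y$ to $\widetilde BP$, so that $Y\simeq\hocolim_{\orb^c(\bar\calf)}Y_P$. Each $Y_P$ is a classifying space. By Proposition \ref{p:hocolim}, $[BQ,Y\pcom]$ is the colimit of the sets $[BQ,Y_P]$. The maps between the $Y_P$, and the map $F\to Y_{\bar S}$, are equivalent to coverings, and so they send essential maps to essential maps. Hence an essential map $BQ\to F$ remains essential in $Y\pcom$. The first statement now follows from Theorem \ref{ThA}, and the second from \cite[Corollary 3.10]{BCGLO}.
\end{proof}

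\begin{Ex}\label{ex:GL3}
Let $p=2$, $\Gamma=GL_3(2)$, and $V=\F_2^3$, and let $\bar\call$ be the centric linking system of $\Gamma$. Centralizers of involutions in $\Gamma$ are $2$-groups, so $\bar\call$ is a transporter category and there is a map $|\bar\call|\to B\Gamma$. Let $BV\to Y\to|\bar\call|$ be the pullback of $B(V\rtimes\Gamma)\to B\Gamma$. Its monodromy cover is equivalent to the nerve of the poset of subgroups of $\Gamma$ of order $4$ or $8$. This nerve retracts by deformation onto the Tits building, a connected graph with $14$ vertices and $21$ edges. So $\widetilde H^*(X_0)$ is finite and nonzero, which is impossible for a classifying space by Theorem \ref{t:basic}(c). Thus $Y^\wedge_2$ is not the classifying space of any $2$-local finite group.
\end{Ex}

The same construction suggests that condition (a) in Theorem \ref{ThA} has no simple group theoretic substitute. Let $\Gamma$ be a finite group whose poset of nontrivial $p$-subgroups is connected, let $X$ be the Borel construction on that poset, and let $V$ be a faithful $\F_p[\Gamma]$-module. Then (a) says that the poset is mod $p$ acyclic, which is the homological form of the question raised by Quillen in \cite{Qu}.

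\section{The fibration associated to a normal subsystem}

\subsection{Existence}

We first translate the theorem of Chermak and Henke into a statement about covering spaces. It applies only to subsystems which contain their centralizer. In general, a normal pair of fusion systems need not come from a normal pair of linking systems (see \cite[\S1]{BMOR}).

\begin{Prop}\label{p:cover}
Let $\calm\nsg\calf$ be a normal pair over $S_0\le S$ such that $C_S(\calm)\le S_0$. Then there are a virtual space $Y$, a Sylow map $\iota\colon BS\to Y$ with fusion system $\calf$, and a finite regular covering $Y_1\to Y$ by a classifying space, such that $\iota|_{BS_0}$ lifts to a Sylow map into $Y_1$ with fusion system $\calm$.
\end{Prop}

\begin{proof}
Let $(\mathbf L,\Delta,S)$ be a regular locality over $\calf$. The set $\Delta$ is closed under $\calf$-conjugacy and overgroups, and contains all centric radical subgroups. We use the following facts.
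\begin{enumerate}
\item There is a partial normal subgroup $\mathbf N$ of $\mathbf L$, with fusion system $\calm$, such that $\mathbf N\cap S=S_0$ and $C_S(\mathbf N)=C_S(\calm)$ \cite[Theorems A and E]{CH}.
\item The partial group $\mathbf N$ is a regular locality over $\calm$, with object set $\{P\le S_0\mid PC_S(\mathbf N)\in\Delta\}$. This result of Chermak is proved in \cite{He3}, and is stated in the introduction there.
\item Restrict the transporter category of a regular locality to a set of objects which is closed under conjugacy and overgroups and contains the centric radical subgroups. Its nerve is then equivalent to that of the centric linking system, compatibly with the maps from the classifying space of the Sylow subgroup \cite[Theorem A]{He1}.
\item If $P\le S$ is centric and radical in $\calf$, then $P\cap S_0$ is centric and radical in $\calm$ \cite[Lemma 1.20(d)]{AOV}.
\end{enumerate}

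Set $\Delta_0=\{P\le S_0\mid P\in\Delta\}$. Since $C_S(\mathbf N)\le Z(S_0)$, (b) shows that $\Delta_0$ consists of objects of $\mathbf N$, and contains all centric radical subgroups of $\calm$. In particular, $S_0\in\Delta$. Let $\calt_0$ and $\calt_1$ be the transporter categories of $\mathbf N$ and $\mathbf L$ with object set $\Delta_0$. Let $\calt$ be that of $\mathbf L$ with object set $\{P\le S\mid P\cap S_0\in\Delta_0\}$. By (c) and (d), $|\calt_0|\pcom\simeq B\calm$ and $|\calt|\pcom\simeq B\calf$. The functor $P\mapsto P\cap S_0$ retracts $|\calt|$ by deformation onto $|\calt_1|$.

The quotient map $\mathbf L\to\mathbf L/\mathbf N$ is a homomorphism of partial groups with kernel $\mathbf N$. By the Frattini lemma, it is onto on $N_{\mathbf L}(S_0)$ \cite{Ch2}. This normalizer is a finite group since $S_0\in\Delta$, and hence so is $\pi=\mathbf L/\mathbf N$. We get a functor from $\calt_1$ to $\pi$, and $\calt_0$ consists of the morphisms which are sent to $1$. The corresponding covering category has object set $\Delta_0\times\pi$. Since $N_{\mathbf L}(S_0)$ permutes $\Delta_0$ and surjects onto $\pi$, each object is isomorphic to one in $\Delta_0\times\{1\}$. So the covering category is equivalent to $\calt_0$, as in the proof of \cite[Theorem 3.9]{BCGLO}. We thus have a fibration $|\calt_0|\to|\calt|\to B\pi$, and we take $Y_1\to Y\to B\pi$ to be its fiberwise completion.
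\end{proof}

\begin{Thm}\label{t:exist}
Every normal pair $\cale\nsg\calf$ is realized by a reduced fibration.
\end{Thm}

\begin{proof}
Set $\calc=C_\calf(\cale)$, $R=C_S(\cale)$, and $S_0=TR$. By \cite[Theorems 2 and 3]{He2}, there is a normal subsystem $\calm\nsg\calf$ over $S_0$ which is the central product of $\cale$ and $\calc$. Thus $\calm\cong(\cale\times\calc)/A$, where $A$ is the kernel of the multiplication $T\times R\to S_0$, and $A$ projects injectively into both $Z(\cale)$ and $Z(\calc)$. Also, $C_S(\calm)\le R\le S_0$. Let $Y_1\to Y$ be the covering of Proposition \ref{p:cover}, and let $\pi$ be its group.

By Theorem \ref{t:basic}(e), the two projections of $A$ define actions of $BA$ on $B\cale$ and on $B\calc$. By Lemma \ref{l:central}, $V=(B\calc)_{hBA}$ is a classifying space, and
\begin{equation}\label{e:product}
Y_1\simeq B\calm\simeq(B\cale\times B\calc)_{hBA},
\end{equation}
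compatibly with the Sylow maps. So there is a fibration $B\cale\to Y_1\xrightarrow{q_1}V$. We must make $q_1$ equivariant.

The space $\Map(Y_1,V)$ is the space of sections of a fibration over $V$ with fiber $\Map(B\cale,V)$. By Lemma \ref{l:null}, it follows that
\[ q_1^*\colon\Map(V,V)\longrightarrow\Map(Y_1,V) \]
is an equivalence onto the space of maps which are null homotopic on $BT$. (This is Zabrodsky's lemma.) Hence the monoid of self maps of the arrow $q_1$ is equivalent to a union of components of $\Map(Y_1,Y_1)$, consisting of those $g$ for which $q_1g$ is null homotopic on $BT$.

Let $\iota_1\colon BS_0\to Y_1$ be the Sylow map. For $g\in\pi$, write $g\iota_1\simeq\iota_1B\alpha$ with $\alpha\in\Aut(S_0)$. Projection to $Y$ shows that $\alpha\in\Aut_\calf(S_0)$. So $\alpha(T)=T$, and $q_1g$ is null homotopic on $BT$. The action of $\pi$ on $Y_1$ therefore lifts to an action on the arrow $q_1$. Passing to homotopy orbits, we obtain a fibration
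\[ B\cale\longrightarrow Y\longrightarrow V_{h\pi} \]
which realizes $\cale\nsg\calf$. Its base is virtual, and hence so is its monodromy cover. Its reduction, given by Proposition \ref{p:reduce}, realizes the same pair.
\end{proof}

\subsection{Uniqueness}

Given a fibration $(*)$, let $\widehat X\subseteq\Map_X(F,Y)$ be the space of equivalences from $F$ onto the fibers. This is the principal $G$-fibration over $X$, so that
\[ X\simeq\widehat X_{hG}\qquad\text{and}\qquad Y\simeq(\widehat X\times F)_{hG}. \]
Each component of $\widehat X$ is a principal $G_1$-fibration over $X_0$.

Given a normal pair $\cale\nsg\calf$, let $\Map(B\cale,B\calf)_\cale$ be the $G$-space of all maps $f$ such that $fgj\simeq\iota|_{BT}$ for some $g\in G$. By Theorem \ref{t:basic}(a), it depends only on the pair.

\begin{Thm}\label{t:unique}
If $(*)$ is reduced and realizes $\cale\nsg\calf$, then composition with $\lambda$ is a $G$-equivariant homotopy equivalence
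\[ \widehat X\longrightarrow\Map(B\cale,B\calf)_\cale. \]
Hence the pair determines the fibration up to equivalence.
\end{Thm}

\begin{proof}
Set $W=Y\pcom\simeq B\calf$, and let $\call$ now be the linking system of $\cale$. The spaces $X$ and $Y$ are virtual, and $X_0$ and $Y_0$ are $p$-small. A subscript $[j]$ on a space of maps to $Y$ or $W$ will denote the maps whose restriction to $BT$ is homotopic to $ij$ or $\lambda ij$, respectively. By Lemma \ref{l:complete}, a map to $Y$ satisfies this condition if and only if its composite with $\lambda$ does. So by equivariance, it suffices to show that $\widehat X_{[j]}\to\Map(F,W)_{[j]}$ is an equivalence. We do this by showing that the three natural maps
\[ \widehat X_{[j]}\longrightarrow\Map(F,Y)_{[j]}\longrightarrow\Map(|\call|,Y)_{[j]}\longrightarrow\Map(|\call|,W)_{[j]} \]
are equivalences; the last space is equivalent to $\Map(F,W)_{[j]}$ since $W$ is $p$-complete.

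\step1 By Lemma \ref{l:null}, $\Map(F,Y)_{[j]}$ is equivalent to $\Map_X(F,Y)_{[j]}$. Each component of the latter contains a map $ih$, where $h\colon F\to F$. By \eqref{e:orbit}, $hj\simeq gj$ for some $g\in\Gamma$. Since $j^*$ is injective, $h^*=g^*$, and so $h$ is an equivalence. Thus $\Map_X(F,Y)_{[j]}=\widehat X_{[j]}$, and the first map is an equivalence.

\step2 Let $P\le T$ be $\cale$-centric, and let $M_P$ be the component of $ij|_{BP}$ in $\Map(BP,Y)$. By Lemma \ref{l:null}, $M_P$ fibers, with fiber $BZ(P)$, over the covering of $X$ defined by the stabilizer of $[j|_{BP}]$ in $\pi_1(X)$. This stabilizer is a $p$-group, by Lemma \ref{l:stab} and since $\pi_1(X_0)$ is a $p$-group. So $M_P$ is $p$-small, and by Lemma \ref{l:complete} it is equivalent to the corresponding component of $\Map(BP,W)$. Taking homotopy limits over $\orb^c(\cale)$, we see that the third map is an equivalence.

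\step3 Since $Y_0$ is $p$-complete, $\Map(F,Y_0)\to\Map(|\call|,Y_0)$ is an equivalence of free $\Gamma$-spaces. So to treat the second map, it suffices to show that all maps in its source and target lift to $Y_0$. For the source this is clear, since $T$ surjects onto $\pi_1(F)$.

Fix $f\in\Map(|\call|,Y)_{[j]}$, and let $\rho\colon\pi_1(|\call|)\to\Gamma$ be the induced homomorphism. It is trivial on $T$. By Alperin's fusion theorem, $\pi_1(|\call|)$ is generated by the images of the groups $\Aut_\call(P)$ for $P$ centric and fully normalized. Fix such a subgroup $P$. Let $f_0\colon BP\to Y_0$ be a lift of $f|_{BP}$ which is homotopic to the composite of $j|_{BP}$ with $F\to Y_0$. Each $x\in\Aut_\call(P)$ defines a homotopy from $f|_{BP}$ to $f|_{BP}\circ Bc_x$, where $c_x\in\Aut_\cale(P)$ is the image of $x$. Lifting this homotopy, we get
\[ \rho(x)\cdot f_0\simeq f_0\circ Bc_x\simeq f_0. \]
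(Here $\rho$ is computed using the base point of $Y_0$ given by $f_0$, which changes it only by a conjugation.) The stabilizer of $[f_0]$ in $\Gamma$ is the image of $\pi_1(M_P)$, and is a $p$-group by Step 2. So $\rho(\Aut_\call(P))$ is a $p$-group. It is therefore the image of the Sylow subgroup $N_T(P)$ of $\Aut_\call(P)$, and this image is trivial. Thus $\rho$ is trivial, and $f$ lifts to $Y_0$.
\end{proof}

The next result completes the proof of Theorem \ref{ThB}. When $\cale=\calf$, it recovers the description of the identity component of $\Aut(B\calf)$ in Theorem \ref{t:basic}(e).

\begin{Thm}\label{t:centralizer}
For each normal pair $\cale\nsg\calf$, every component of $\Map(B\cale,B\calf)_\cale$ is homotopy equivalent to $BC_\calf(\cale)$.
\end{Thm}

\begin{proof}
Choose a reduced fibration which realizes the pair, and identify the mapping space with $\widehat X$ by Theorem \ref{t:unique}. The components are permuted transitively by $G$. Let $\widehat X_1$ be the component of $i$. By Theorem \ref{t:known}(c), $\widehat X_1\simeq B\cald$ for a saturated fusion system $\cald$ over some $p$-group $D$. By Lemma \ref{l:central}, the evaluation map $F\times\widehat X_1\to Y_0$ is the quotient by a central subgroup of $T\times D$. This subgroup meets $1\times D$ trivially, since $G_1\to F$ is monic. Hence, by Lemma \ref{l:complete}, the evaluation map
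\[ \mu\colon B\cale\times B\cald\longrightarrow B\calf \]
is monic on $B\cald$.

Write $\mu|_{B(T\times D)}\simeq\iota B\rho$. Then $\rho|_T\in\Aut_\calf(T)$, and the image of $\rho$ lies in $TC_S(T)$. By the extension axiom, we can assume that $\rho|_T$ is the identity. Identify $D$ with $\rho(D)$. Apply Theorem \ref{t:basic}(d) to the morphisms $\varphi\times\mathrm{Id}_D$ and $\mathrm{Id}_T\times\psi$ of $\cale\times\cald$. This gives $\cale\subseteq C_\calf(D)$ and $\cald\subseteq C_\calf(T)$. By \cite[Theorem 2]{He2}, a saturated subsystem $\cald$ with these two properties is contained in $\calc=C_\calf(\cale)$.

Conversely, \eqref{e:product} gives a map $B\cale\times B\calc\to B\calf$ which is monic on $B\calc$, and whose adjoint takes values in $\Map(B\cale,B\calf)_\cale$. So there is a monic map $B\calc\to B\cald$. It induces a monomorphism $C_S(\cale)\to D$ which carries $\calc$ into $\cald$. Since both categories are finite, $\cald=\calc$.
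\end{proof}

\subsection{Classification}

Fix saturated fusion systems $\cale$ and $\calc$. Let $\mathfrak{X}$ be the set of pairs $(\Gamma,[f])$, where $\Gamma\le\Out(B\cale)$, and $[f]$ is a pointed homotopy class of maps
\[ f\colon BG_\Gamma\longrightarrow B\Aut(B\calc) \]
which are injective on $\pi_2$. The group $\Out(B\cale)\times\Out(B\calc)$ acts on $\mathfrak{X}$ by conjugation in $G=\Aut(B\cale)$ and in $\Aut(B\calc)$. Let $\mathfrak{X}(\Gamma,\theta,\zeta)$ be the subset on which $\pi_1(f)=\theta$ and $\pi_2(f)=\zeta$. The following is the precise form of Theorem \ref{ThC}.

\begin{Thm}\label{t:classify}
The isomorphism classes of normal pairs $\cale'\nsg\calf$ with $\cale'\cong\cale$ and $C_\calf(\cale')\cong\calc$ correspond bijectively to the orbits of $\Out(B\cale)\times\Out(B\calc)$ on $\mathfrak{X}$. Under this bijection,
\[ B\calf\simeq\bigl((B\cale\times B\calc)_{hG_\Gamma}\bigr)\pcom\qquad\text{and}\qquad B(\calf/\cale')\simeq\bigl((B\calc)_{hG_\Gamma}\bigr)\pcom. \]
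The set $\mathfrak{X}(\Gamma,\theta,\zeta)$ is nonempty exactly when the triple is compatible, and in that case $H^2(\Gamma;Z(\calc))$ acts freely and transitively on it.
\end{Thm}

\begin{proof}
By Theorems \ref{t:exist}, \ref{t:unique}, and \ref{t:centralizer}, the pairs in question correspond to the reduced fibrations with fiber $B\cale$ for which the components of $\widehat X$ are equivalent to $B\calc$. A fibration with fiber $B\cale$ over a connected base is determined, up to equivalence, by the $G$-space $\widehat X$. Every $G$-space whose components are permuted transitively occurs in this way.

Choose a component $\widehat X_1$, with stabilizer $G_\Gamma$, and an equivalence $\widehat X_1\simeq B\calc$. The action of $G_\Gamma$ on $\widehat X_1$ is classified by a pointed map $f\colon BG_\Gamma\to B\Aut(B\calc)$, and $\widehat X\simeq G\times_{G_\Gamma}\widehat X_1$. Changing the two choices changes $(\Gamma,[f])$ by the action of $\Out(B\cale)\times\Out(B\calc)$, and every element of the orbit is obtained in this way. The monodromy cover is $(B\calc)_{hG_1}$. By Lemma \ref{l:central} and Theorem \ref{t:known}(c), it is a classifying space exactly when $G_1\to B\calc$ is monic. By Theorem \ref{t:basic}(e), this means that $\pi_2(f)$ is injective. This proves the bijection, and the two formulas follow from Theorem \ref{ThA}.

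A pointed map $f$ which induces $\theta$ is a lift of the composite $BG_\Gamma\to B\Gamma\to B\Out(B\calc)$ through a fibration with fiber $K(Z(\calc),2)$. Such lifts exist when $\theta^*k_\calc$ vanishes on $BG_\Gamma$, and $H^2(BG_\Gamma;Z(\calc))$ then acts freely and transitively on their homotopy classes. The Serre spectral sequence of $BG_\Gamma\to B\Gamma$ gives an exact sequence
\begin{multline*}
0\to H^2(\Gamma;Z(\calc))\to H^2(BG_\Gamma;Z(\calc))\to\Hom_\Gamma(Z(\cale),Z(\calc))\\
\xrightarrow{\ d\ }H^3(\Gamma;Z(\calc))\to H^3(BG_\Gamma;Z(\calc)),
\end{multline*}
where $d(\zeta)=\zeta_*(k_\cale|_\Gamma)$. By naturality of $k$-invariants, each lift satisfies $d(\pi_2(f))=\theta^*k_\calc$. By exactness, each $\zeta$ with $d(\zeta)=\theta^*k_\calc$ is induced by some lift, and the lifts which induce it form one free orbit of $H^2(\Gamma;Z(\calc))$.
\end{proof}

\end{document}
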